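\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\LRC}{c_{\la,\mu}^{\nu}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathsf{GL}}

\title{Deciding Positivity of Littlewood--Richardson Coefficients\\
in Linear Time for Evenly Spaced Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that decides $\LRC>0$ for partitions $\la,\mu,\nu\in\mathbb N^n$ with $O(n\kappa^C)$ arithmetic operations and comparisons. Here $C$ is an absolute constant, and $\kappa\le n$ measures how unevenly the parts are spaced. For bounded $\kappa$ the count is $O(n)$, whatever the size of the parts. This is optimal, and it is less than the size of a single hive. The algorithm computes the Harder--Narasimhan filtration of three generic flags by repeatedly halving~$n$. We also show that positivity is a majorization condition when no gap of $\la$ exceeds a gap of $\mu$ or~$\nu$. A nearly linear bound for all inputs remains open.
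\end{abstract}

\section{Introduction}

Let $\la,\mu,\nu\in\mathbb N^n$ be partitions, padded with zeros, such that $|\nu|=|\la|+|\mu|$. The \emph{Littlewood--Richardson coefficient} $\LRC$ counts how often the irreducible $\GL_n(\mathbb C)$-module of highest weight $\nu$ occurs in the tensor product of those of highest weights $\la$ and~$\mu$. By the solution of Horn's problem \cite{kly,kt}, it is positive exactly when $\la,\mu,\nu$ are the spectra of Hermitian matrices $A$, $B$, $A+B$. See \cite{ful} for a survey.

Computing $\LRC$ is $\#\mathbf P$-complete \cite{nar}, but its positivity can be decided in polynomial time. B\"urgisser and Ikenmeyer \cite{bi} do this with $O(n^3\log\nu_1)$ arithmetic operations and comparisons. Their algorithm works on a hive, an array of about $n^2/2$ numbers, whereas the input has only $3n$ numbers. This paper is about getting below the size of a hive.

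\smallskip
\noindent\textbf{Main results.}
The \emph{gaps} of a nonincreasing tuple $\alpha$ are the differences $\alpha_i-\alpha_{i+1}$.

\begin{definition}\label{def:even}
Let $\kappa\ge1$ be an integer. Call $\alpha_i$ an \emph{inner} entry if $\kappa<i\le n-\kappa$. A triple of nonincreasing $n$-tuples is \emph{$\kappa$-even} if there is $G>0$ such that each of the three tuples $\alpha$ satisfies
\[
\alpha_i-\alpha_{i+1}\le G \quad\text{and}\quad \alpha_j-\alpha_{j+\kappa}\ge G
\]
whenever the two entries compared are inner. The \emph{irregularity} of the triple is the least such~$\kappa$.
\end{definition}

Every triple is $n$-even, and a $\kappa$-even triple is $\kappa'$-even for all $\kappa'\ge\kappa$. Our main result (Theorem~\ref{thm:main}) is that $\LRC>0$ can be decided deterministically with
\[
O(n\kappa^{C})
\]
arithmetic operations and comparisons, where $\kappa$ is the irregularity and $C$ is an absolute constant. The algorithm need not be told $\kappa$, and the bound does not involve $\nu_1$. It applies to rational spectra as well, and it produces a most violated Horn inequality if there is one.

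If all gaps lie in an interval $[g,Rg]$ with $g>0$, then $\kappa\le\lceil R\rceil$. For fixed $R$ we thus get $O(n)$ operations in place of $O(n^3\log\nu_1)$, and this is optimal (Remark~\ref{rem:linear}). Repeated parts are allowed, and the first and last $\kappa$ parts are unrestricted. If no part occurs more than $L$ times and no gap exceeds $L$, then $\kappa\le L^2$. All but a vanishing fraction of the partitions in an $n\times\Theta(n)$ box satisfy this with $L=O(\log n)$. For triples of such partitions the cost is $n\log^{O(1)}n$.

A second result covers partitions on different scales. If no gap of $\la$ exceeds a gap of $\mu$ or of $\nu$, then $\LRC>0$ iff $\nu-\mu$ is majorized by~$\la$ (Theorem~\ref{thm:major}). This takes $O(n\log n)$ operations to test, for any irregularity.

The statement one would like is a nearly linear bound for \emph{all} triples, and we do not prove it. Our bound is subquadratic for $\kappa\le n^{c}$, with an absolute constant $c>0$. It gives no gain when $\kappa$ is of order~$n$, for instance when half of the parts of $\la$ are zero and $\mu$ is a staircase. The method rests on the almost tight Horn inequalities lying close to a single chain. This fails in general: for $\la=0$ and $\mu=\nu$, every subset of $\{1,\dots,n\}$ gives a tight inequality.

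\smallskip
\noindent\textbf{Motivation and previous work.}
Polynomial time solvability follows from saturation \cite{kt} and linear programming, as observed in \cite{dm,mns}. Mulmuley, Narayanan and Sohoni \cite{mns} obtain a strongly polynomial bound from Tardos' algorithm \cite{tar}, which we use for small subproblems. The flow algorithm of \cite{bi} is the closest earlier work. It gains its speed by halving the parts. We halve their number instead, and we work with the inequalities rather than with hives.

Harder--Narasimhan filtrations entered Horn's problem with Klyachko \cite{kly} and Belkale \cite{bel}; see the exposition \cite{bvw}. Lemma~\ref{lem:window} is a version of Belkale's genericity argument, and Lemma~\ref{lem:mono}(2) is the monotonicity principle of Topkis \cite{top}. Algorithms for the filtration of an explicitly given quiver representation appear in \cite{che,ios}. Horn inequalities of different sizes $n$ are compared, for other purposes, in \cite{jm}. The identity \eqref{eq:rho} underlies the work of Belkale and Kumar \cite{bk}. It was applied to tensor products of multiples of $\rho$ by Chiriv\`\i, Kumar and Maffei \cite{ckm} and by Biswal and Jeralds \cite{bj}, and our proof of Theorem~\ref{thm:major} follows their idea. Our contribution is to use this identity to confine the filtration to small windows, and to build an exact recursion on that.

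\smallskip
\noindent\textbf{Outline of paper.}
Section~\ref{sec:flags} restates positivity in terms of three generic flags. Section~\ref{sec:hn} introduces the Harder--Narasimhan filtration and relates filtrations of different sizes. Section~\ref{sec:shear} states the \emph{Shear Theorem}, the \emph{Window Theorem} and the \emph{Majorization Theorem}, gives a first, slow algorithm, and explains how to assemble a filtration from small pieces. Section~\ref{sec:alg} contains the linear time algorithm. The three named theorems are proved in Sections~\ref{sec:pfshear}--\ref{sec:pfmajor}.

\section{Flag description of LR positivity}\label{sec:flags}

\subsection{Types of subspaces}

Write $[n]=\{1,\dots,n\}$. The elements $(s,i)$ of $[3]\times[n]$ are called \emph{legs}, and $s$ is the \emph{side} of the leg. Let $F^1,F^2,F^3$ be complete flags in $E=\mathbb C^n$. The \emph{type} of a subspace $V\subseteq E$ is
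\[
S(V)=\{(s,i)\mid V\cap F^s_i\ne V\cap F^s_{i-1}\}.
\]
It has $\dim V$ legs on each side, and $U\subseteq V$ implies $S(U)\subseteq S(V)$. For a set $S$ with $r$ legs on each side put
\[
q(S)=\sum_{(s,i)\in S}i-\tfrac32\,r(r+1)-2r(n-r).
\]
The subspaces of type $S$ form the intersection of three Schubert cells, and $q(S)$ is its expected dimension. Let $\cT_n$ be the set of those $S$ for which the product of the three Schubert classes is nonzero.

By Kleiman's transversality theorem \cite{kle}, there is a dense open set of triples of flags for which the types that occur are exactly the members of $\cT_n$, and for which each of these intersections has pure dimension $q(S)$. We shrink this set so that sums and intersections of members of two of the flags have the expected dimension and are transversal to the third flag. Triples in the resulting set are called \emph{generic}. Flags are generic unless we say otherwise. They appear only in proofs, never in the algorithms.

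We need three standard facts about $S\in\cT_n$ with $r$ legs on each side; see \cite{ful,bvw}.
\begin{enumerate}
\item[(T1)] $q(S)\ge0$, with equality if only one subspace has type~$S$.
\item[(T2)] For \emph{arbitrary} flags there is an $r$-dimensional $V$ with $\dim(V\cap F^s_i)\ge|S\cap(\{s\}\times[i])|$ for all $s,i$.
\item[(T3)] If $q(S)=0$, the product of the Schubert classes is a Littlewood--Richardson coefficient times the class of a point. The side $\{i_1<\dots<i_r\}$ corresponds to the partition with parts $n-r+k-i_k$.
\end{enumerate}

\subsection{Weights}

A \emph{weight} $\theta$ of size $n$ is a triple $\theta^1,\theta^2,\theta^3$ of nonincreasing rational $n$-tuples. We write $\theta(S)=\sum_{(s,i)\in S}\theta^s_i$ and $\theta(V)=\theta(S(V))$, and we use this notation for unsorted triples too. With $\theta^s_{n+1}=0$,
\begin{equation}\label{eq:abel}
\theta(V)=\sum_{s,i}(\theta^s_i-\theta^s_{i+1})\dim(V\cap F^s_i).
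\end{equation}
Since the gaps are nonnegative, a weight is \emph{supermodular}:
\begin{equation}\label{eq:super}
\theta(U\cap V)+\theta(U+V)\ge\theta(U)+\theta(V).
\end{equation}

The weight $\rho$ is given by $\rho^s_i=\frac{n+1}2-i$. All its gaps are~$1$, and its size is always that of the weight at hand. The definition of $q$ gives
\begin{equation}\label{eq:rho}
\rho(V)=\psi(\dim V)-q(S(V)),\qquad\text{where }\psi(r):=\tfrac12\,r(r-n).
\end{equation}

\begin{proposition}[\cite{kly,kt}, see \cite{ful}]\label{pro:horn}
For a weight $\theta$ with $\theta(E)=0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\theta(V)\le0$ for all subspaces $V$ (the Horn inequalities).
\item[(b)] There are Hermitian matrices with spectra $\theta^1,\theta^2,\theta^3$ and sum zero.
\item[(c)] There is a real hive with boundary increments $\theta$.
\end{enumerate}
For partitions $\la,\mu,\nu$ and $\theta=(\la,\mu,(-\nu_n,\dots,-\nu_1))$, they are also equivalent to $\LRC>0$.
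\end{proposition}

All we use about (c) is that it is a system of $O(n^2)$ linear constraints in $\theta$ and the hive entries, with coefficients in $\{0,\pm1\}$, which forces $\theta$ to be nonincreasing with $\theta(E)=0$.

\section{Properties of Harder--Narasimhan filtrations}\label{sec:hn}

\subsection{The filtration of a weight}

For $x\in\mathbb Q$ put $\theta_{[x]}(V)=\theta(V)-x\dim V$, and call the maximizers of $\theta_{[x]}$ \emph{$x$-optimal}. By \eqref{eq:super} they are closed under sum and intersection. Let $V_x(\theta)$ be the smallest one, $S_x(\theta)$ its type, and $d_x(\theta)$ its dimension. Adding a constant $h$ to all entries gives $V_x(\theta+h)=V_{x-3h}(\theta)$.

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item[(1)] $V_x(\theta)$ is the only subspace with its dimension and its value of $\theta$. Hence $S_x(\theta)$ does not depend on the generic flags, and $q(S_x(\theta))=0$.
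\item[(2)] If $\theta\le\theta'$ entrywise and $x\ge x'$, then $V_x(\theta)\subseteq V_{x'}(\theta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A subspace with the same dimension and value is $x$-optimal, so it contains $V_x(\theta)$ and equals it. Thus $S_x(\theta)$ is the unique smallest maximizer of $\theta_{[x]}$ on $\cT_n$. Now apply (T1).

(2) Let $V=V_x(\theta)$, $V'=V_{x'}(\theta')$ and $U=V\cap V'$. Optimality of $V'$, \eqref{eq:super} and $S(U)\subseteq S(V)$ give in turn
\[
0\ge\theta'_{[x']}(V+V')-\theta'_{[x']}(V')\ge\theta'_{[x']}(V)-\theta'_{[x']}(U)\ge\theta_{[x]}(V)-\theta_{[x]}(U).
\]
So $U$ is $x$-optimal for $\theta$, whence $U=V$.
\end{proof}

The spaces $V_x(\theta)$ therefore form a chain $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_k=E$, the \emph{Harder--Narasimhan filtration} of~$\theta$. The points $(\dim W_j,\theta(W_j))$ are the vertices of the upper concave envelope of all points $(\dim V,\theta(V))$. Let $x_1>\dots>x_k$ be the \emph{slopes} of this envelope. Both $W_{j-1}$ and $W_j$ are $x_j$-optimal, and $V_x(\theta)=W_j$ if exactly $j$ slopes exceed~$x$.

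We write $\HN(\theta)$ for the list of the \emph{blocks} $S(W_j)\setminus S(W_{j-1})$ together with their slopes. This list has size $O(n)$. When $\theta(E)=0$, the conditions of Proposition~\ref{pro:horn} hold iff $k=1$. Otherwise $S_0(\theta)$ indexes a most violated Horn inequality. So our task is to compute $\HN(\theta)$.

\subsection{Windows}

\begin{definition}
A \emph{window} is a pair of types $S^-\subseteq S^+$ such that, for all generic flags, there is exactly one subspace $U$ of type $S^-$ and exactly one subspace $W$ of type $S^+$, and $U\subseteq W$. Its \emph{size} is $a=\dim W/U$. It \emph{contains} $V_x(\theta)$ if $U\subseteq V_x(\theta)\subseteq W$ for all generic flags.
\end{definition}

The set $D=S^+\setminus S^-$ has $a$ legs on each side. We identify it with $[3]\times[a]$, keeping the order on each side. Then $\theta$ restricts to a weight $\theta|_D$ of size~$a$. By Lemma~\ref{lem:mono}, the types of the two subspaces in part (2) of that lemma form a window.

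\begin{lemma}\label{lem:window}
Let $S^-\subseteq S^+$ be a window of size $a$.
\begin{enumerate}
\item[(1)] $S^-\cup T\in\cT_n$ for all $T\in\cT_a$.
\item[(2)] If the window contains $V_x(\theta)$, then $S_x(\theta)=S^-\cup S_x(\theta|_D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $((F^s_i\cap W)+U)/U$ form a complete flag in $W/U$, with jumps at the legs in~$D$. For $U\subseteq V\subseteq W$, such a space meets $V/U$ in dimension $\dim(V\cap F^s_i)-\dim(U\cap F^s_i)$. Hence $S(V)=S^-\cup S(V/U)$. Both claims follow from this if the induced flags are generic. As the claims concern only types, it suffices to find one generic triple whose induced triple is generic.

Start with any generic triple, and let $P\subseteq\GL(E)$ be the stabilizer of $U$ and~$W$. The orbit $X$ of the triple under $P^3$ is irreducible, and $U,W$ have the types $S^-,S^+$ with respect to every triple in~$X$. The generic triples form a nonempty open subset of~$X$. Since $P$ maps onto $\GL(W/U)$, the triples that induce generic flags also form a nonempty open subset. The two subsets meet.
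\end{proof}

\subsection{Changing the size}

Let $\sigma^{(2)}$ be the weight obtained from $\sigma$ by writing every entry twice. Let $S^{(2)}$ be obtained from $S$ by replacing each leg $(s,i)$ by $(s,2i-1)$ and $(s,2i)$.

\begin{lemma}\label{lem:double}
$S_x(\sigma^{(2)})=S_x(\sigma)^{(2)}$ for all $x$.
\end{lemma}

\begin{proof}
Let $\sigma$ have size $n$. Put $\phi(x)=\max_V\sigma_{[x]}(V)$, and define $\phi^{(2)}$ likewise for $\sigma^{(2)}$. Let $S=S_x(\sigma)$, so that $q(S)=0$. In the partitions of (T3), passing to $S^{(2)}$ replaces every box by a $2\times2$ square. Positivity of Littlewood--Richardson coefficients is preserved by multiplying all three partitions by~$2$ and by transposing them. Hence $S^{(2)}\in\cT_{2n}$, and $\phi^{(2)}\ge2\phi$.

For the converse, take flags in $E\oplus E$ whose even members are $F^s_i\oplus F^s_i$. For $V\subseteq E\oplus E$, let $V_1$ be its intersection with the first summand and $V_2$ its projection to the second. Then
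\[
\dim\big(V\cap(F^s_i\oplus F^s_i)\big)\le\dim(V_1\cap F^s_i)+\dim(V_2\cap F^s_i),
\]
with equality for $i=n$. By \eqref{eq:abel}, $\sigma^{(2)}_{[x]}(V)\le\sigma_{[x]}(V_1)+\sigma_{[x]}(V_2)\le2\phi(x)$ for these special flags. By (T2) and \eqref{eq:abel}, the maximum for generic flags is no larger.

Thus $\phi^{(2)}=2\phi$. The right derivative of $\phi$ at $x$ is $-d_x(\sigma)$, so $d_x(\sigma^{(2)})=2d_x(\sigma)$. Now Lemma~\ref{lem:mono}(1) gives the claim.
\end{proof}

The next result will deal with odd $n$ and with the outer entries. Write $S+p$ for $\{(s,i+p)\mid(s,i)\in S\}$.

\begin{proposition}\label{pro:sandwich}
Let $p\in\mathbb N$ and $h\ge0$. Let $\tau$ and $\sigma$ be weights of sizes $n$ and $m=n-3p\ge1$ such that
\begin{equation}\label{eq:close}
\tau^s_{i+p}-h\le\sigma^s_i\le\tau^s_{i+2p}+h\qquad(s\in[3],\ i\in[m]).
\end{equation}
Put $B=\{(s,i)\mid i\le p\text{ or }i>n-2p\}$. Then, for every $x$, the sets
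\begin{equation}\label{eq:windows}
S^-_x=S_{x+3h}(\sigma)+2p,\qquad S^+_x=B\cup\big(S_{x-3h}(\sigma)+p\big)
\end{equation}
form a window that contains $V_x(\tau)$. In particular,
\begin{equation}\label{eq:dims}
d_{x+3h}(\sigma)\le d_x(\tau)\le d_{x-3h}(\sigma)+3p.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$ and let $M$ be large. Define weights $\tau^\pm$ of size $n$ as follows, on each side~$s$. The weight $\tau^+$ consists of $p$ entries $M$, then $\sigma^s+h$, then $2p$ entries $\sigma^s_m+h$. The weight $\tau^-$ consists of $2p$ entries $\sigma^s_1-h$, then $\sigma^s-h$, then $p$ entries $-M$. By \eqref{eq:close}, $\tau^-\le\tau\le\tau^+$. By Lemma~\ref{lem:mono}, it remains to show that $S_x(\tau^\pm)=S^\pm_x$.

Let $N=F^1_p+F^2_p+F^3_p$. On each side, its type contains the first $p$ legs, because of one summand, and the last $2p$ legs, because the sum of the other two is transversal to that flag. So $N$ has type $B$, and it is the only subspace of this type. For large $M$, the type of $V_x(\tau^+)$ contains all legs of value $M$, which means $V_x(\tau^+)\supseteq N$. Lemma~\ref{lem:window}(2), applied to $N\subseteq E$, gives $S_x(\tau^+)=S_x^+$.

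Likewise, $N'=F^1_{n-p}\cap F^2_{n-p}\cap F^3_{n-p}$ is the only subspace of type $\{(s,i)\mid 2p<i\le n-p\}$, and $V_x(\tau^-)\subseteq N'$ for large~$M$. Apply Lemma~\ref{lem:window}(2) to $0\subseteq N'$.
\end{proof}

\section{Shearing}\label{sec:shear}

\subsection{Three structure theorems}

Knowing the filtration of a nearby weight is of little use when all its slopes are close to each other, and this is what happens for feasible inputs. The remedy is to \emph{shear} the weight, that is, to subtract a multiple of~$\rho$. This keeps every member of the filtration and spreads out the slopes around it.

\begin{theorem}[Shear Theorem]\label{thm:shear}
Let all gaps of $\theta$ be at least $\delta>0$, and put $\tau=\theta-\delta\rho$. Given $x$, let $r=d_x(\theta)$ and $x'=x-\delta(r-n/2)$. Then $V_x(\theta)=V_{x'}(\tau)$, and
\[
|d_{x'+y}(\tau)-r|\le2|y|/\delta\qquad\text{for all }y.
\]
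\end{theorem}

A weight with repeated entries cannot be sheared. For such weights we use an approximate version, at the price of larger windows.

\begin{theorem}[Window Theorem]\label{thm:window}
Let $\theta,\theta'$ be weights and $\delta>0$. Suppose that all entries of $\theta-\theta'-\delta\rho$ have absolute value at most $h$, and put $b=3h/\delta$. Then every $V_x(\theta)$ is contained in a window of size at most $16b+256b^2$ formed by two members of the filtration of~$\theta'$.
\end{theorem}

Finally, if one side has small gaps, no recursion is needed.

\begin{theorem}[Majorization Theorem]\label{thm:major}
Let $\theta(E)=0$, and suppose that no gap of $\theta^1$ exceeds a gap of $\theta^2$ or $\theta^3$. Then the conditions of Proposition~\ref{pro:horn} hold iff the vector $(-\theta^2_j-\theta^3_{n+1-j})_{j\in[n]}$ is majorized by $\theta^1$. For partitions, this vector is $\nu-\mu$.
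\end{theorem}

The proofs are postponed to Sections~\ref{sec:pfshear}--\ref{sec:pfmajor}.

\subsection{A first algorithm}

We count arithmetic operations, comparisons, and array and list accesses. We use Tardos' theorem \cite{tar}: a linear program can be solved with a number of operations polynomial in the encoding length of its constraint matrix alone, on numbers of size polynomial in the input.

\begin{proposition}\label{pro:base}
There is a constant $C_0\ge2$ such that $\HN(\theta)$ can be computed with $O(n^{C_0})$ operations for every weight $\theta$ of size~$n$.
\end{proposition}

\begin{proof}
We first compute the top slope $x_1(\theta)=\max_{V\ne0}\theta(V)/\dim V$. We claim that it is the least $x$ for which some hive has boundary $\theta'\ge(\theta^1-x,\theta^2,\theta^3)$; compare \cite{ful2}. If such a hive exists, then $\theta_{[x]}(V)\le\theta'(V)\le0$ for all $V$, so $x\ge x_1$. Conversely, subtract $x_j$ from the entries on side~$1$ of the $j$th block. Since $W_{j-1}$ is $x_j$-optimal, Lemma~\ref{lem:window}(1) shows that the block then satisfies Proposition~\ref{pro:horn}(a). Taking direct sums of the matrices in (b) yields a suitable $\theta'$ for $x=x_1$. So $x_1(\theta)$ is the value of a linear program to which Tardos' theorem applies.

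Next we find the first block. Scale $\theta$ to be integral, and put $\hat\theta=16n^3\theta+4\rho$. Distinct values of $\theta(V)/\dim V$ differ by at least $1/n^2$, while $-6n<4\rho(V)/\dim V\le0$. The subspaces that maximize $\theta(V)/\dim V$ all lie in $W_1$. By \eqref{eq:rho} and (T1), $4\rho(V)/\dim V\le2(\dim V-n)$, with equality for $W_1$. Hence $W_1$ maximizes $\hat\theta(V)/\dim V$, and beats every other subspace by at least~$2$.

It follows that $x_1(\hat\theta)=16n^3x_1(\theta)+2(\dim W_1-n)$. Moreover, adding $1$ to the first $i$ entries of $\hat\theta^s$ raises the top slope by exactly $\dim(W_1\cap F^s_i)/\dim W_1$. So $3n+2$ linear programs determine $S(W_1)$. By Lemma~\ref{lem:window}, applied to $W_1\subseteq E$, the other blocks are those of $\theta$ restricted to the remaining legs. We repeat this at most $n$ times.
\end{proof}

\subsection{Assembling a filtration from windows}

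\begin{lemma}\label{lem:assemble}
Suppose we are given $O(n)$ windows $(S^-_t,S^+_t)$ such that $S_t^-$ and $S^+_t$ increase with $t$, specified by the legs added at each step. Let $a\ge1$, and suppose that every $V_x(\theta)$ is contained in one of these windows of size at most~$a$. Then $\HN(\theta)$ can be computed with $O(na^{C_0})$ operations.
\end{lemma}

\begin{proof}
Run through $t$, maintaining $|S^-_t|$, $\theta(S^-_t)$ and a linked list of $D=S^+_t\setminus S^-_t$. Each leg enters and leaves the list at most once, so this costs $O(n)$ in total. Whenever the window has size at most $a$, sort $D$ and compute $\HN(\theta|_D)$ by Proposition~\ref{pro:base}. For the type $T$ of each member of this filtration, record $t$, $T$, and the dimension and value of $S^-_t\cup T$.

By Lemma~\ref{lem:window}, all recorded types lie in $\cT_n$, and they include all $S_x(\theta)$. Keep the best record for each dimension, and form the upper concave envelope in one scan. By Lemma~\ref{lem:mono}(1), the record $(t_j,T_j)$ at the $j$th vertex satisfies $S^-_{t_j}\cup T_j=S(W_j)$.

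To list the blocks, go through $j=1,2,\dots$, advance a pointer to $\max(t_1,\dots,t_j)$, and assign to block $j$ all unassigned legs of $T_j$ and of the sets $S^-_t$ passed by the pointer. This costs $O(na)$.
\end{proof}

\begin{proposition}[Refinement]\label{pro:refine}
Let all gaps of $\theta$ be at least $\delta>0$, and let $\tau=\theta-\delta\rho$. Let $\sigma,p,h$ be as in Proposition~\ref{pro:sandwich}. Given $\HN(\sigma)$, one can compute $\HN(\theta)$ with $O(na^{C_0})$ operations, where $a=1+6p+24h/\delta$.
\end{proposition}

\begin{proof}
As $x$ decreases, both sets in \eqref{eq:windows} increase. They change only when $x+3h$ or $x-3h$ passes a slope of~$\sigma$. So merging two sorted lists produces all these windows, in the form required by Lemma~\ref{lem:assemble}.

By the Shear Theorem, $V_x(\theta)=V_{x'}(\tau)$, which is contained in the window $(S^-_{x'},S^+_{x'})$. By \eqref{eq:dims} and the Shear Theorem, the size of that window is
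\[
3p+d_{x'-3h}(\sigma)-d_{x'+3h}(\sigma)\le6p+d_{x'-6h}(\tau)-d_{x'+6h}(\tau)\le6p+24h/\delta.\qedhere
\]
\end{proof}

\section{A linear time algorithm}\label{sec:alg}

We begin with weights whose gaps are all comparable. Each level of the recursion uses up part of the smallest gap for shearing. Deeper levels are cheaper, so they can afford smaller shears and larger windows.

\begin{algorithm}[H]
\caption{}\label{alg:reg}
\begin{algorithmic}[1]
\REQUIRE a weight $\theta$ of size $n$ with all gaps in $[g,G]$, $0<g\le G$, and a level $\ell\ge2$.
\ENSURE $\HN(\theta)$.
\STATE If $n\le4$, use Proposition~\ref{pro:base} and stop.
\STATE $\delta\leftarrow g/\ell^2$;\quad $\tau\leftarrow\theta-\delta\rho$;\quad $p\leftarrow n\bmod2$.
\STATE $\bar\sigma^s_j\leftarrow\tau^s_{2j+p}$ for $1\le j\le(n-3p)/2$.
\STATE Compute $\HN(\bar\sigma)$ recursively, with bounds $[2(g-\delta),2G]$ and level $\ell+1$.
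\STATE Obtain $\HN(\sigma)$ for $\sigma=\bar\sigma^{(2)}$ by Lemma~\ref{lem:double}.
\RETURN $\HN(\theta)$, computed by Proposition~\ref{pro:refine} with $h=G$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:reg}
Started at level $2$, Algorithm~\ref{alg:reg} computes $\HN(\theta)$ with $O(nR^{C_0})$ operations, where $R=G/g$.
\end{theorem}

\begin{proof}
The gaps of $\tau$ lie in $[g-\delta,G]$, so the recursive call is legitimate. For $i\in\{2j-1,2j\}$ we have $\sigma^s_i=\tau^s_{2j+p}$, $i+p\ge2j+p-1$ and $i+2p\le2j+p+1$. Hence \eqref{eq:close} holds with $h=G$, and the algorithm is correct.

Level $\ell$ multiplies the ratio $G/g$ by $(1-\ell^{-2})^{-1}$. Since $\prod_{\ell\ge2}(1-\ell^{-2})=\frac12$, the ratio never exceeds $2R$. So at level $\ell$ we have $a\le7+48R\ell^2$ in Proposition~\ref{pro:refine}, and the weight has size at most $2^{2-\ell}n$. The total cost is
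\[
O\Big(\sum_{\ell\ge2}2^{-\ell}n\,(R\ell^2)^{C_0}\Big)=O(nR^{C_0}).\qedhere
\]
\end{proof}

For an arbitrary input we pull repeated entries apart and cut off the outer entries. Both changes are then undone exactly.

\begin{algorithm}[H]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE partitions $\la,\mu,\nu\in\mathbb N^n$ with $|\nu|=|\la|+|\mu|$.
\ENSURE whether $\LRC>0$.
\STATE $\theta\leftarrow(\la,\mu,(-\nu_n,\dots,-\nu_1))$.
\STATE Find the least power of two $\kappa$ such that $n\le3\kappa$ or $\theta$ is $\kappa$-even.\label{l:kappa}
\STATE If $n\le3\kappa$, compute $\HN(\theta)$ by Proposition~\ref{pro:base} and go to line~\ref{l:ret}.
\STATE Let $G$ be as in Definition~\ref{def:even};\quad $g\leftarrow G/\kappa$.
\STATE $\tilde\theta^s_n\leftarrow\theta^s_n$;\quad $\tilde\theta^s_i\leftarrow\max(\theta^s_i,\tilde\theta^s_{i+1}+g)$ for $i=n-1,\dots,1$.
\STATE $\theta'\leftarrow\tilde\theta-\frac g2\rho$;\quad $\tau\leftarrow\theta'-\frac g4\rho$;\quad $\sigma^s_i\leftarrow\tau^s_{i+\kappa}$ for $1\le i\le n-3\kappa$.
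\STATE Compute $\HN(\sigma)$ by Algorithm~\ref{alg:reg}, with bounds $[g/4,G]$ and level $2$.\label{l:one}
\STATE Compute $\HN(\theta')$ by Proposition~\ref{pro:refine}, with $\delta=g/4$, $p=\kappa$, $h=\kappa G$.\label{l:two}
\STATE Compute $\HN(\theta)$ from $\HN(\theta')$ by the Window Theorem and Lemma~\ref{lem:assemble}.\label{l:three}
\RETURN whether $\HN(\theta)$ has a single block.\label{l:ret}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} decides whether $\LRC>0$ with $O(n\kappa^{C})$ arithmetic operations and comparisons, where $\kappa$ is the irregularity of $(\la,\mu,\nu)$ and $C=2C_0$. With the same bound it computes $\HN(\theta)$ for any weight $\theta$ of irregularity~$\kappa$.
\end{theorem}

\begin{proof}
For $n>3\kappa$, one tests $\kappa$-evenness with $O(n)$ operations: take for $G$ the least difference $\theta^s_j-\theta^s_{j+\kappa}$ of inner entries, and check that it is positive and bounds all inner gaps. The value found in line~\ref{l:kappa} is less than twice the irregularity, so it suffices to bound the cost in terms of this value. The case $n\le3\kappa$ is clear.

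Each side has at most $2\kappa$ gaps that are not inner. Hence, for $i\le j$,
\[
\theta^s_i-\theta^s_j\ge G\Big(\frac{j-i-2\kappa}\kappa-1\Big)=g(j-i)-3G.
\]
Since $\tilde\theta^s_i=\max_{j\ge i}(\theta^s_j+g(j-i))$, we get $\theta\le\tilde\theta\le\theta+3G$. By construction, all gaps of $\tilde\theta$ are at least $g$, and its inner gaps are at most~$G$. So the gaps of $\theta'$ are at least $g/2$, those of $\tau$ are at least $g/4$, and the inner gaps of $\tau$ are at most~$G$.

The entries of $\sigma$ are inner entries of $\tau$. So line~\ref{l:one} is legitimate, and it costs $O(n\kappa^{C_0})$ by Theorem~\ref{thm:reg}. The entries $\tau^s_{i+2\kappa}$ with $i\le n-3\kappa$ are inner as well, so \eqref{eq:close} holds with $p=\kappa$ and $h=\kappa G$. Line~\ref{l:two} thus has $a=1+6\kappa+96\kappa^2$ and costs $O(n\kappa^{2C_0})$.

For line~\ref{l:three}, the Window Theorem applies with $\delta=g/2$ and $h=3G$, so $b=18\kappa$. Put $a=16b+256b^2=O(\kappa^2)$. Pair each member $W'$ of the filtration of $\theta'$ with the largest member of dimension at most $\dim W'+a$. These windows satisfy the hypothesis of Lemma~\ref{lem:assemble}, so this line also costs $O(n\kappa^{2C_0})$. The answer is correct by Proposition~\ref{pro:horn}.
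\end{proof}

Every weight that occurs arises from the input by $O(\log n)$ rounds of simple rational operations, so all numbers have size polynomial in the input. For strict partitions, the three scales need not be related.

\begin{corollary}
Suppose that each of $\la,\mu,\nu$ has distinct parts and that, within each, the largest gap is at most $R$ times the smallest. Then $\LRC>0$ can be decided with $O(n\log n+nR^{3C_0})$ operations.
\end{corollary}

\begin{proof}
Proposition~\ref{pro:horn}(b) is symmetric in the three sides, so we may order them by their smallest gaps $g_1\le g_2\le g_3$. If $Rg_1\le g_2$, sort and apply the Majorization Theorem. If $g_3>R(g_1+g_2)$, the spread of the third spectrum exceeds the sum of the other two spreads, and (b) fails. Otherwise all gaps lie in $[g_1,2R^3g_1]$, and Theorem~\ref{thm:reg} applies.
\end{proof}

\begin{remark}\label{rem:linear}
The bound $O(n)$ is optimal. For $\la=\mu=(2n,\dots,4,2)$ and $\nu=\la+\mu$ the coefficient is~$1$. Moving one box of $\nu$ from row $i+1$ to row $i$ makes it~$0$. All these triples are $3$-even, and a correct algorithm must read $\nu_i$ or $\nu_{i+1}$ for every~$i$.
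\end{remark}

\section{Proof of the Shear Theorem}\label{sec:pfshear}

With $x'=x-\delta(r-n/2)$, expanding $\psi$ gives, for all $w$,
\begin{equation}\label{eq:parabola}
\delta\big(\psi(w)-\psi(r)\big)-x(w-r)=-x'(w-r)+\tfrac\delta2(w-r)^2.
\end{equation}
Let $V=V_x(\theta)$, $W=V_{x'+y}(\tau)$ and $w=\dim W$. Both types have $q=0$ by Lemma~\ref{lem:mono}(1). So \eqref{eq:rho} yields $\theta(V)=\tau(V)+\delta\psi(r)$ and $\theta(W)=\tau(W)+\delta\psi(w)$. By \eqref{eq:parabola}, the inequality $\theta_{[x]}(W)\le\theta_{[x]}(V)$ becomes
\[
\tau_{[x']}(W)-\tau_{[x']}(V)\le-\tfrac\delta2(w-r)^2.
\]
As $W$ is $(x'+y)$-optimal for $\tau$, the left side is at least $y(w-r)$. Hence $|w-r|\le2|y|/\delta$.

For $y=0$ we get $w=r$ and $\tau_{[x']}(V)\ge\tau_{[x']}(W)$. So $V$ is $x'$-optimal for $\tau$ and of least dimension, that is, $V=V_{x'}(\tau)$.\qed

\section{Proof of the Window Theorem}\label{sec:pfwindow}

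Let $W_0\subset\dots\subset W_k$ be the filtration of $\theta'$, with slopes $x_i$. Put $w_i=\dim W_i$ and $a_i=w_i-w_{i-1}$. Let $V=V_x(\theta)$ and $r=\dim V$, and put
\[
v_i=\dim(V\cap W_i)-\dim(V\cap W_{i-1}),\qquad \xi_i=x_i-x',\qquad \varepsilon=3h,
\]
where $x'=x-\delta(r-n/2)$ as before. We must show that $v_i=a_i$ for the early blocks and $v_i=0$ for the late ones.

\begin{lemma}
For $0\le j\le k$,
\begin{equation}\label{eq:key}
\tfrac\delta2(w_j-r)^2\le\sum_{i\le j}(a_i-v_i)(\varepsilon-\xi_i)+\sum_{i>j}v_i(\varepsilon+\xi_i).
\end{equation}
\end{lemma}

\begin{proof}
We compare $V$ with $W_j$, using $\theta=\theta'+\delta\rho+\eta$. By \eqref{eq:super} and the $x_i$-optimality of $W_{i-1}$,
\[
\theta'(V\cap W_i)-\theta'(V\cap W_{i-1})\le\theta'\big((V\cap W_i)+W_{i-1}\big)-\theta'(W_{i-1})\le v_ix_i.
\]
Hence $\theta'(V)\le\sum_iv_ix_i$, while $\theta'(W_j)=\sum_{i\le j}a_ix_i$. By \eqref{eq:rho}, $\rho(V)\le\psi(r)$ and $\rho(W_j)=\psi(w_j)$.

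The types of $V$ and $W_j$ both contain that of $V\cap W_j$. Beyond it they have $\sum_{i>j}v_i$ and $\sum_{i\le j}(a_i-v_i)$ legs on each side, respectively. Therefore
\[
\eta(V)-\eta(W_j)\le\varepsilon\Big(\sum_{i>j}v_i+\sum_{i\le j}(a_i-v_i)\Big).
\]
Insert these estimates into $0\le\theta_{[x]}(V)-\theta_{[x]}(W_j)$. Then use \eqref{eq:parabola} and $r-w_j=\sum_{i>j}v_i-\sum_{i\le j}(a_i-v_i)$.
\end{proof}

For $y\ge\varepsilon$, call block $i$ \emph{central} if $|\xi_i|\le y$. Let $j^-$ and $j^+$ be the numbers of blocks with $\xi_i>y$ and with $\xi_i\ge-y$, respectively. The central blocks have total dimension $m(y)=w_{j^+}-w_{j^-}$.

Take $j=j^-$ or $j=j^+$ in \eqref{eq:key}. The term of a block that is not central is at most~$0$, and the central blocks together contribute at most $(y+\varepsilon)m(y)$. So both $w_{j^-}$ and $w_{j^+}$ are within $\sqrt{2(y+\varepsilon)m(y)/\delta}$ of~$r$. It follows that
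\begin{equation}\label{eq:central}
m(y)\le8(y+\varepsilon)/\delta.
\end{equation}

First choose $y=\varepsilon$. Since $b=\varepsilon/\delta$, we get $m(\varepsilon)\le16b$, and the central blocks contribute at most $32\varepsilon b$. The right side of \eqref{eq:key} is nonnegative, so no other term is below $-32\varepsilon b$. With $y_0=\varepsilon(1+32b)$, this forces $v_i=a_i$ whenever $\xi_i>y_0$, and $v_i=0$ whenever $\xi_i<-y_0$.

Now choose $y=y_0$. We have just shown that $W_{j^-}\subseteq V\subseteq W_{j^+}$. The indices $j^\pm$ do not depend on the generic flags. By \eqref{eq:central}, the size of this window is at most $8b(2+32b)=16b+256b^2$.\qed

\section{Proof of the Majorization Theorem}\label{sec:pfmajor}

Let $t$ be the largest gap of $\theta^1$, and put $\tau=\theta-t\rho$. Then $\tau^1$ is nondecreasing, while $\tau^2$ and $\tau^3$ are nonincreasing. Let $\Lambda_r$ be the sum of the last $r$ entries of $\theta^1$. Choose a basis of $E$ with $F^2_i=\langle e_1,\dots,e_i\rangle$ and $F^3_i=\langle e_{n-i+1},\dots,e_n\rangle$.

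Let $\dim V=r$, and let $J\subseteq[n]$ be side~$2$ of $S(V)$. By \eqref{eq:rho} and (T1), $\theta(V)\le\tau(V)+t\psi(r)$. Side~$1$ contributes to $\tau(V)$ at most the sum of the last $r$ entries of $\tau^1$, which is $\Lambda_r-t\psi(r)$.

The legs of $V\cap F^3_i$ on side~$2$ belong both to $V$ and to $F^3_i$. Thus $\dim(V\cap F^3_i)\le|\{j\in J\mid j>n-i\}|$. By \eqref{eq:abel}, side~$3$ contributes at most $\sum_{j\in J}\tau^3_{n+1-j}$. Since $\rho^2_j+\rho^3_{n+1-j}=0$, we obtain
\[
\theta(V)\le\Lambda_r+\sum_{j\in J}(\theta^2_j+\theta^3_{n+1-j}).
\]
Conversely, for every $J$ of size $r$, the value of $\theta$ on $\langle e_j\mid j\in J\rangle$ is at least this right side. So Proposition~\ref{pro:horn}(a) holds iff the right side is at most $0$ for all~$J$. As $\theta(E)=0$, this is the stated majorization.\qed

\begin{remark}
In the model of linear decision trees, Horn's problem needs $\Omega(n\log n)$ tests in general, so the bound $O(n)$ cannot extend to all rational inputs there. Fix $\la=(n,\dots,1)$, let all gaps of $\mu$ be $3n$, and write $\nu=\mu+z$. For $z$ near the permutohedron of $\la$, the theorem says that the triple is feasible iff $z$ lies in the permutohedron. The inputs that reach a given leaf are cut out by linear equations and strict inequalities. If two vertices $z\ne z'$ reached the same leaf, so would the infeasible point $z+\epsilon(z-z')$ for small $\epsilon>0$. So the tree has at least $n!$ leaves.
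\end{remark}

\begin{thebibliography}{99}\small
\bibitem{bel} P. Belkale, Geometric proofs of Horn and saturation conjectures, J. Algebraic Geom. 15 (2006), 133--173.
\bibitem{bk} P. Belkale and S. Kumar, Eigenvalue problem and a new product in cohomology of flag varieties, Invent. Math. 166 (2006), 185--228.
\bibitem{bvw} N. Berline, M. Vergne and M. Walter, The Horn inequalities from a geometric point of view, Enseign. Math. 63 (2017), 403--470.
\bibitem{bj} R. Biswal and S. Jeralds, Components of $V(m\rho)\otimes V(n\rho)$, arXiv:2605.29802.
\bibitem{bi} P. B\"urgisser and C. Ikenmeyer, Deciding positivity of Littlewood--Richardson coefficients, SIAM J. Discrete Math. 27 (2013), 1639--1681.
\bibitem{che} C.-Y. Cheng, A deterministic algorithm for Harder--Narasimhan filtrations for representations of acyclic quivers, arXiv:2111.06428.
\bibitem{ckm} R. Chiriv\`\i, S. Kumar and A. Maffei, Components of $V(\rho)\otimes V(\rho)$, Transform. Groups 22 (2017), 645--650.
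\bibitem{dm} J. A. De Loera and T. B. McAllister, On the computation of Clebsch--Gordan coefficients and the dilation effect, Experiment. Math. 15 (2006), 7--19.
\bibitem{ful} W. Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, Bull. Amer. Math. Soc. 37 (2000), 209--249.
\bibitem{ful2} W. Fulton, Eigenvalues of majorized Hermitian matrices and Littlewood--Richardson coefficients, Linear Algebra Appl. 319 (2000), 23--36.
\bibitem{ios} Y. Iwamasa, T. Oki and T. Soma, Algorithmic aspects of semistability of quiver representations, arXiv:2407.06493.
\bibitem{jm} S. G. G. Johnston and C. McSwiggen, On the limiting Horn inequalities, arXiv:2410.08907.
\bibitem{kle} S. L. Kleiman, The transversality of a general translate, Compositio Math. 28 (1974), 287--297.
\bibitem{kly} A. A. Klyachko, Stable bundles, representation theory and Hermitian operators, Selecta Math. 4 (1998), 419--445.
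\bibitem{kt} A. Knutson and T. Tao, The honeycomb model of $\GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture, J. Amer. Math. Soc. 12 (1999), 1055--1090.
\bibitem{mns} K. D. Mulmuley, H. Narayanan and M. Sohoni, Geometric complexity theory III: on deciding nonvanishing of a Littlewood--Richardson coefficient, J. Algebraic Combin. 36 (2012), 103--110.
\bibitem{nar} H. Narayanan, On the complexity of computing Kostka numbers and Littlewood--Richardson coefficients, J. Algebraic Combin. 24 (2006), 347--354.
\bibitem{tar} \'E. Tardos, A strongly polynomial algorithm to solve combinatorial linear programs, Oper. Res. 34 (1986), 250--256.
\bibitem{top} D. M. Topkis, Minimizing a submodular function on a lattice, Oper. Res. 26 (1978), 305--321.
\end{thebibliography}

\end{document}
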